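\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\Hs}{\mathcal H}

\title[Weak limits and the Bergman kernel]{Weak limits of exact differentials and convergence of the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.-Y. Chen proved that a uniform isoperimetric inequality forces the Bergman kernels of a Cheeger-Gromov convergent sequence of surfaces to converge smoothly. We give a short proof, by passing to the weak limit in Weyl's orthogonal decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Riemannian surface, always assumed connected and oriented. Its isothermal coordinates form a holomorphic atlas, so the metric determines a Hilbert space $\Hs(X)$ of holomorphic differentials $h$ with $\|h\|_2^2=i\int_X h\wedge\bar h<\infty$. If $\{e_k\}$ is an orthonormal basis, the Bergman kernel and its diagonal form are
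$$
K_X(z,w)=\sum_k e_k(z)\otimes\overline{e_k(w)},\qquad K_X(z)=\sum_k e_k(z)\wedge\overline{e_k(z)}.
$$
(The other usual normalization of the norm multiplies every kernel by $2$.) The kernel depends on the whole surface, whereas the following notion of convergence controls only compact pieces.

\begin{definition}\label{def:CG}
Complete Riemannian surfaces $(M_j,ds_j^2)$ converge to a complete Riemannian surface $(M,ds^2)$ in the Cheeger-Gromov sense if there are precompact open sets $\Omega_j$ exhausting $M$ and orientation-preserving smooth embeddings $\phi_j:\Omega_j\to M_j$ with $\phi_j^*ds_j^2\to ds^2$ in $C^\infty_{\rm loc}(M)$. We then write $K_{M_j}\to K_M$ if $\phi_j^*K_{M_j}(z)\to K_M(z)$ in $C^\infty_{\rm loc}(M)$.
\end{definition}

Base points will play no role. The convention on orientations is needed because reversing the orientation changes the sign of the $2$-form $K_X(z)$. Chen \cite{Chen} posed the following

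\begin{problem}
Which global conditions on the surfaces $M_j$ guarantee $K_{M_j}\to K_M$?
\end{problem}

Some condition is necessary: spheres, whose kernels vanish, can converge to the hyperbolic plane. Chen's answer involves the isoperimetric constants. Write $|\cdot|$ for length or area, and let $1<\nu\le\infty$. For noncompact $X$ put
$$
I_\nu(X)=\inf_U\frac{|\partial U|}{|U|^{1-1/\nu}},
$$
where $U$ runs over the smoothly bounded precompact domains. For compact $X$, let $U$ run instead over the smoothly bounded open sets with $0<|U|\le|X|/2$.

The purpose of this paper is to give a simple proof of the main result of \cite{Chen}.

\begin{theorem}[Chen]\label{th:main}
Let $M_j\to M$ as in Definition \ref{def:CG}, with $M$ noncompact. Each of the following conditions implies $K_{M_j}\to K_M$:
\begin{enumerate}
\item $\inf_j I_\infty(M_j)>0$;
\item the $M_j$ are noncompact and $\inf_j I_\nu(M_j)>0$ for some $\nu\in(2,\infty)$;
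\item the $M_j$ are compact and $\inf_j I_2(M_j)|M_j|^{-1/2}>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We shall obtain $C^\infty_{\rm loc}$ convergence of the full kernels on $M\times M$, and the theorem follows by restriction to the diagonal.
\end{remark}

The subject goes back to Kazhdan's work on towers of coverings \cite{Kazhdan}. Rhodes \cite{Rhodes} and Donnelly \cite{Donnelly} proved convergence results under a uniform spectral gap; see \cite{ChenFu}, \cite{BSW} for later work on towers. For Theorem \ref{th:main} itself, the only earlier proof known to us is Chen's. It compares $K_{M_j}$ with the kernel of a large ball by solving $\bar\partial$-equations. Under condition (2) this takes Gaussian heat kernel bounds, upper and lower bounds for the Green function, and the Donnelly-Fefferman estimate. The kernels of the balls are then compared by means of convergent isothermal coordinates and H\"ormander's estimate.

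None of these steps occurs here. Up to a small error, the $(1,0)$-part of a test form is the sum of its Bergman projection on $M_j$ and a term $\partial f_j$. Any of the three conditions bounds $f_j$, modulo constants, in some $L^q$ with $q<\infty$. A weak limit $f$ therefore lies in $L^q(M)$, and completeness of $M$ makes $df$ orthogonal to $\Hs(M)$. This identifies the limit of the projections.

The tools are classical: Weyl's method of orthogonal projection \cite{Weyl}, Gaffney's cut-off argument \cite{Gaffney}, and the coarea proof of Sobolev inequalities. Extracting a limit kernel and then identifying it is the familiar way to prove Ramadanov's theorem \cite{Ramadanov}. Testing the convergence of projections by weak limits is an idea of Mosco \cite{Mosco}, and projections are applied to exhaustions of a fixed Riemann surface in \cite[\S3]{BSW}. Our contribution is the observation that these tools suffice for Theorem \ref{th:main}.

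The argument also gives the second theorem of \cite{Chen} in a few lines. Let $\lambda_1(X)$ denote the bottom of the spectrum of the Laplacian if $X$ is noncompact, and the first nonzero eigenvalue if $X$ is compact.

\begin{theorem}[Chen]\label{th:second}
Let $M$ and $M_j$ be complete Riemannian surfaces, $p\in M$ and $R_j\to\infty$. Assume that $M_j$ contains the ball $B_{R_j}(p)\subset M$, with the same metric and orientation, and that $\inf_j\lambda_1(M_j)R_j^2>0$. Then $K_{M_j}\to K_M$.
\end{theorem}

Sections 2 and 3 collect the classical facts that we need. Section 4 contains a criterion for convergence, from which the two theorems are deduced in \S5 and \S6. Some remarks follow in \S7.

\section{Basic facts on square-integrable differentials}

Functions and forms are complex-valued, and $\|\cdot\|_{q,X}$ is the $L^q$ norm on $X$. The inner product of $1$-forms is $(\alpha,\beta)=\int_X\alpha\wedge*\bar\beta$, where $*$ is the Hodge star. The orthogonal projection onto forms of type $(1,0)$ is $\alpha\mapsto\alpha^{1,0}=\frac12(1+i*)\alpha$. If $h$ has type $(1,0)$, then
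$$
(\alpha,h)=(\alpha^{1,0},h)=i\int_X\alpha\wedge\bar h .
$$
Hence the orthogonal projection $P_X$ onto $\Hs(X)$ acts on a smooth compactly supported $1$-form $\eta$ by
\begin{equation}\label{eq:proj}
P_X\eta(z)=i\int_{w\in X}\eta(w)\wedge K_X(z,w).
\end{equation}
By Weyl's lemma, an $L^2$ form of type $(1,0)$ is holomorphic if and only if it is closed as a distribution, that is, orthogonal to $\partial f$ for all $f\in C_0^\infty(X)$. Thus
\begin{equation}\label{eq:weyl}
L^2_{(1,0)}(X)=\Hs(X)\oplus\overline{\partial\, C_0^\infty(X)}.
\end{equation}
For $f\in C_0^\infty(X)$, Stokes' formula gives $\|\partial f\|_2^2-\|\bar\partial f\|_2^2=i\int_X df\wedge d\bar f=0$, so
\begin{equation}\label{eq:energy}
\|df\|_2=\sqrt2\,\|\partial f\|_2 .
\end{equation}

We also use the standard interior estimate for harmonic functions. Let $D'\Subset D$ be plane discs, and let $F$ be harmonic on $D$ for a metric which is smooth on $\overline D$. Then, in Euclidean norms,
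\begin{equation}\label{eq:interior}
\|dF\|_{C^m(D')}\le C_m\|dF\|_{L^2(D)},\qquad m=0,1,2,\dots,
\end{equation}
where $C_m$ depends only on $m$, the discs, the ellipticity constants of the metric and its $C^{m+2}$ norm. This is the estimate $\|F\|_{W^{m+3,2}(D')}\le C\|F\|_{W^{1,2}(D)}$ of \cite[Theorem 8.10]{GT}, combined with the Sobolev embedding and, after subtracting the mean of $F$, the Poincar\'e inequality.

Now let $M$ be complete. Let $\rho$ be the distance from a point $p$, and put $B_R=B_R(p)$ and $\chi_R=\min\{1,(2-3\rho/R)_+\}$. This Lipschitz function has compact support in $B_R$, equals $1$ on $B_{R/3}$, and satisfies $|d\chi_R|\le 3/R$. For $u\in W^{1,2}(B_R)$ and $h\in\Hs(M)$ we have $(d(\chi_Ru),h)=0$, since $h$ is closed. Therefore
\begin{equation}\label{eq:cutoff}
|(du,\chi_Rh)|=|(u\,d\chi_R,h)|\le\frac3R\,\|u\|_{2,B_R}\,\|h\|_{2,M\setminus B_{R/3}}.
\end{equation}
The case $q=2$ of the next lemma is Gaffney's argument (cf.\ \cite{Gaffney}, \cite[\S1]{Carron}). A truncation reduces the general case to it.

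\begin{lemma}\label{lm:orth}
Let $M$ be complete and $2\le q<\infty$. If $f\in L^q(M)$ and $df\in L^2(M)$, then $df\perp\Hs(M)$.
\end{lemma}

\begin{proof}
We may take $f$ real. For $\varepsilon>0$ put $u=(f-\varepsilon)_+-(-f-\varepsilon)_+$. Then $u^2\le\varepsilon^{2-q}|f|^q$, so $u\in L^2(M)$. Moreover $du=\mathbf 1_{\{|f|>\varepsilon\}}df$. Letting $R\to\infty$ in \eqref{eq:cutoff}, we get
$$
(\mathbf 1_{\{|f|>\varepsilon\}}df,h)=0,\qquad h\in\Hs(M).
$$
Now let $\varepsilon\to0$, recalling that $df=0$ almost everywhere on $\{f=0\}$.
\end{proof}

\section{Isoperimetric inequalities}

The following Sobolev inequality is due to Federer-Fleming and Maz'ya, and to Cheeger for $\nu=\infty$ (see \cite{Chavel}). We include the usual proof, which treats all cases together.

\begin{lemma}\label{lm:sobolev}
Let $2<\nu\le\infty$ and $I=I_\nu(X)>0$. Put $q=2\nu/(\nu-2)$, with $q=2$ if $\nu=\infty$. For each $f\in C_0^\infty(X)$ there is a constant $c$ such that
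$$
\|f-c\|_q\le\frac{2q+4}{I}\,\|df\|_2 .
$$
\end{lemma}

\begin{proof}
First let $f$ be real. Take $c=0$ if $X$ is noncompact, and let $c$ be a median of $f$ if $X$ is compact. Let $u$ be $(f-c)_+$ or $(c-f)_+$. Put $s=1+q/2$, so that $s/q=1-1/\nu$.

By Sard's theorem, $U_t=\{u^s>t\}$ is a smoothly bounded precompact open set for almost every $t>0$. In the compact case $|U_t|\le|X|/2$. Hence $I|U_t|^{s/q}\le|\partial U_t|$; in the noncompact case this follows by summing over components, as $s/q\le1$. Since $u^s=\int_0^\infty\mathbf 1_{U_t}dt$, Minkowski's inequality, the coarea formula and the Cauchy-Schwarz inequality give
$$
I\|u\|_q^s\le I\int_0^\infty|U_t|^{s/q}dt\le\int_0^\infty|\partial U_t|\,dt
=\int_X s\,u^{s-1}|du|\le s\,\|u\|_q^{s-1}\|df\|_2 .
$$
So $\|u\|_q\le sI^{-1}\|df\|_2$. For complex $f$, add the four inequalities coming from its real and imaginary parts.
\end{proof}

\section{Limits of the Bergman kernel}

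Let $M_j\to M$ as in Definition \ref{def:CG}. We identify $\Omega_j$ with $\phi_j(\Omega_j)$, and write $*_j$ for the Hodge star of $M_j$. Replace $\Omega_j$ by its open subset on which $\frac12ds^2<ds_j^2<2\,ds^2$. Every compact subset of $M$ is still contained in $\Omega_j$ for large $j$.

For functions or forms $\alpha_j$ on $M_j$, we write $\alpha_j\rightharpoonup\alpha$ in $L^q$ if the restrictions $\alpha_j|_{\Omega_j}$, extended by zero, converge weakly to $\alpha$ in $L^q(M)$. If $1<q<\infty$ and $\|\alpha_j\|_{q,M_j}$ is bounded, this holds along a subsequence for some $\alpha\in L^q(M)$.

\begin{lemma}\label{lm:bounds}
For every compact set $E\subset M$ and every $m$, the kernels $K_{M_j}(z,w)$, with $j$ large, are bounded in $C^m(E\times E)$ uniformly in $j$.
\end{lemma}

\begin{proof}
Cover $E$ by finitely many coordinate discs $D'$, each precompact in a larger coordinate disc $D\Subset M$. On $D$, any $h\in\Hs(M_j)$ equals $dF$ with $F$ harmonic for $ds_j^2$. As these metrics converge smoothly, \eqref{eq:interior} gives
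$$
\|h\|_{C^m(D')}\le C_m\|h\|_{2,M_j}
$$
with $C_m$ independent of $j$. Let $\ell(h)$ be a derivative of order at most $m$ of a coefficient of $h$ at a point of $D'$. For an orthonormal basis $\{e_k\}$ of $\Hs(M_j)$ we have $\sum_k|\ell(e_k)|^2=\|\ell\|^2\le C_m^2$. By the Cauchy-Schwarz inequality, the series $\sum_k e_k(z)\otimes\overline{e_k(w)}$ converges, and all derivatives of order at most $m$ of its partial sums are bounded by $C_m^2$. Since $m$ is arbitrary, the Arzel\`a-Ascoli theorem carries these bounds over to the sum.
\end{proof}

\begin{definition}
A $1$-form $\beta\in L^2(M)$ is an \emph{exact limit} if, along some subsequence, there are $f_j\in C_0^\infty(M_j)$ such that $\|df_j\|_{2,M_j}$ is bounded and $df_j\rightharpoonup\beta$ in $L^2$.
\end{definition}

\begin{proposition}\label{prop:criterion}
If every exact limit is orthogonal to $\Hs(M)$, then $K_{M_j}(z,w)\to K_M(z,w)$ in $C^\infty_{\rm loc}(M\times M)$.
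\end{proposition}

\begin{proof}
By Lemma \ref{lm:bounds} and the Arzel\`a-Ascoli theorem, it suffices to show that the $C^\infty_{\rm loc}$ limit $K'$ of any convergent subsequence equals $K_M$. We work along such a subsequence.

Fix a smooth compactly supported $1$-form $\eta$ on $M$. For large $j$ it is also a form on $M_j$, and $\|\eta\|_{2,M_j}\le C$. By \eqref{eq:proj}, the forms $h_j=P_{M_j}\eta$ converge in $C^\infty_{\rm loc}(M)$ to
$$
h(z)=i\int_{w\in M}\eta(w)\wedge K'(z,w).
$$
We have $dh_j=0$, $*_jh_j=-ih_j$ and $\|h_j\|_{2,M_j}\le C$. Passing to the limit, with Fatou's lemma for the last property, we find $h\in\Hs(M)$.

By \eqref{eq:weyl} on $M_j$, we can choose $f_j\in C_0^\infty(M_j)$ with
\begin{equation}\label{eq:split}
\left\|\tfrac12(1+i*_j)(\eta-df_j)-h_j\right\|_{2,M_j}\le\frac1j .
\end{equation}
Then $\|df_j\|_{2,M_j}\le\sqrt2\,(2C+1)$ by \eqref{eq:energy}. Along a further subsequence, $df_j$ therefore tends weakly to an exact limit $\beta$. Since $*_j\to *$ locally uniformly, \eqref{eq:split} yields
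$$
(\eta-\beta)^{1,0}=h\quad\text{on }M.
$$
Apply $P_M$. By hypothesis $P_M\beta=0$, so $P_M\eta=h$. In view of \eqref{eq:proj}, the kernels $K_M$ and $K'$ act in the same way on every test form $\eta$. Hence $K'=K_M$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

If $X$ is compact and $0<|U|\le|X|/2$, then
$$
|\partial U|\ge I_2(X)|U|^{1/2}\ge I_2(X)|X|^{-1/2}|U|.
$$
So condition (3) implies condition (1). Under (1) or (2), Lemma \ref{lm:sobolev} provides $q\in[2,\infty)$ and $C$, independent of $j$, such that
\begin{equation}\label{eq:uniform}
\inf_{c\in\mathbb C}\|f-c\|_{q,M_j}\le C\|df\|_{2,M_j},\qquad f\in C_0^\infty(M_j).
\end{equation}

Let $\beta$ be an exact limit, with $df_j\rightharpoonup\beta$. By \eqref{eq:uniform} there are constants $c_j$ for which $\|f_j-c_j\|_{q,M_j}$ is bounded. Along a subsequence, $f_j-c_j\rightharpoonup f$ in $L^q$. Then $f\in L^q(M)$, and $df=\beta\in L^2(M)$ in the sense of distributions. Lemma \ref{lm:orth} gives $\beta\perp\Hs(M)$, and Proposition \ref{prop:criterion} completes the proof. \qed

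\section{Proof of Theorem \ref{th:second}}

Take $\Omega_j=B_{R_j}$, and let $\beta$ be an exact limit, with $df_j\rightharpoonup\beta$. Let $c_j$ be the mean of $f_j$ if $M_j$ is compact, and $0$ otherwise. Then
$$
\|f_j-c_j\|_{2,M_j}\le\lambda_1(M_j)^{-1/2}\|df_j\|_{2,M_j}\le CR_j .
$$
For $h\in\Hs(M)$ we have $\chi_{R_j}h\to h$ strongly in $L^2(M)$. So \eqref{eq:cutoff}, with $u=f_j-c_j$, gives
$$
|(\beta,h)|=\lim_j|(df_j,\chi_{R_j}h)|\le 3C\lim_j\|h\|_{2,M\setminus B_{R_j/3}}=0 .
$$
Thus Proposition \ref{prop:criterion} applies. \qed

\section{Concluding remarks}

1. The isoperimetric hypotheses entered only through \eqref{eq:uniform}, so that inequality, for any one $q\in[2,\infty)$, is sufficient for convergence. The case $q=2$ includes the condition $\inf_j\lambda_1(M_j)>0$, which is also treated in \cite{Chen}. Completeness of the $M_j$ was not used.

\medskip

2. If $M$ carries no nonconstant harmonic function with finite Dirichlet integral, then $K_{M_j}\to K_M$ for \emph{every} sequence $M_j\to M$. Indeed, write an exact limit as $\beta=\beta_0+\gamma$, where $\beta_0$ lies in the closure of $d\,C_0^\infty(M)$ and $\gamma$ is orthogonal to it. Both $\beta$ and $\beta_0$ are weak limits of exact forms, so $\int_M\gamma\wedge\theta=0$ for every smooth closed $1$-form $\theta$ with compact support. Thus $\gamma$ is closed as well as coclosed, hence smooth, and it is exact by Poincar\'e duality. Its primitive is harmonic with finite Dirichlet integral, so $\gamma=0$. Therefore $\beta=\beta_0\perp\Hs(M)$, and Proposition \ref{prop:criterion} applies.

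This class contains all parabolic surfaces \cite[Chapter IV]{AhlforsSario}. In particular, no eigenvalue estimate is needed for the $\mathbb Z$ coverings of compact surfaces considered in \cite[\S10]{Chen}.

\medskip

3. Theorems \ref{th:main} and \ref{th:second} assert no rate of convergence, and our compactness argument gives none. It does not recover the effective bounds for $K_M-K_{B_R}$ in \cite[\S5]{Chen}, which are intermediate steps there and have an interest of their own.

\end{document}
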